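\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{deftn}{Definition}
\newtheorem{corol}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The Optimal Age Tail of Random Access with Acknowledgement Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how light the tail of the Age of Information (AoI) can be made by a distributed protocol when, as in threshold-ALOHA, each source learns only the outcome of its own transmissions. Let $n$ sources with a common clock share a collision channel with erasure probability $\eps$. We prove that their ages can have bounded exponential moments of orders $\beta_1\ge\dots\ge\beta_n>0$ if and only if
\[
\beta_1+\frac{\beta_2}{2}+\dots+\frac{\beta_n}{n}<\ln\frac1\eps .
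\]
The converse covers all protocols, with unlimited memory and shared randomness. The best common tail exponent is therefore $\ln(1/\eps)/H_n$, where $H_n$ is the harmonic number. Time division attains $\ln(1/\eps)/n$, and threshold-ALOHA attains $O(\ln n/n)$. The whole region is compatible with an average AoI arbitrarily close to that of any given protocol. In large networks the optimal exponent is already reached at deadlines linear in $n$, where the violation probability is $e^{-\Theta(n/\ln n)}$. We also obtain the exact condition for stable remote estimation of $n$ unstable plants under state-independent access, and extend the analysis to multipacket reception and exogenous arrivals.
\end{abstract}

\begin{IEEEkeywords}
Age of Information, random access, threshold-ALOHA, age violation probability, erasure channel, remote estimation
\end{IEEEkeywords}

\section{Introduction}

In a large status-update network, it is attractive to let each source switch its receiver off except after its own transmissions. Threshold-ALOHA \cite{doga,yu} works in this way. Yavascan and Uysal \cite{yu} found that its average Age of Information (AoI) is about $1.4169n$ for $n$ sources, within a few percent of a policy in which all sources listen in every slot \cite{shirin}. They named lossy channels, multipacket reception and other arrival processes as directions for further work. Their comparison raises a basic question: how much freshness must a network give up if its sources do not listen?

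On an error-free channel with a common clock and indexed sources, nothing is lost, because round robin is optimal. The question has content when packets can be erased. A source that has lost several packets now needs extra slots, and nobody else has heard that it needs them. This mainly affects the tail of the age. The tail governs deadline violations, and it decides whether an unstable plant can be tracked at all.

A central scheduler can hand the entire channel to the stalest source. Time division gives that source one slot in $n$. We show that the best acknowledgement-only protocol gives it the equivalent of exactly one slot in $H_n=1+\frac12+\dots+\frac1n$.

\subsection{Main Contributions}
Write $L=\ln(1/\eps)$, where $\eps$ is the erasure probability.
\begin{itemize}
\item We characterize the exponential age moments attainable with acknowledgement feedback on any memoryless channel on which interference cannot help (Theorem \ref{thm:general}).
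\item For the lossy collision channel we find this region in closed form (Theorem \ref{thm:main}). The best common exponent is $L/H_n$ for every $n$.
\item We derive the necessary and sufficient condition for bounded estimation error of $n$ unstable plants (Corollary \ref{cor:est}). The number of plants that can share the channel is exponential in the number that time division supports.
\item We show that the tail exponent need not be traded against average AoI (Theorem \ref{thm:mean}).
\item For large $n$, one protocol has a nearly optimal violation exponent at every deadline beyond a constant multiple of $n$, while nearly matching the average AoI of round robin (Theorem \ref{thm:large}).
\end{itemize}

\subsection{Related Work}
Most studies of age in random access concern the average \cite{ky,doga,yu,shirin}. Recent variants of threshold-ALOHA converge to a collision-free schedule on an error-free channel, either from private acknowledgements \cite{dester} or from a broadcast success bit \cite{sata}. Age distributions have been computed for particular protocols, for example in \cite{munari}. We are not aware of an earlier optimization of the age tail over all acknowledgement-only protocols. Two lines of work are especially close.

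\paragraph{\textbf{Comparison to centralized scheduling \cite{ssj,liu}}}
Srivastava, Sinha and Jagannathan \cite{ssj} proved that serving the oldest source gives the optimal tail exponent over erasure channels. Liu et al.\ \cite{liu} gave the exact stability condition for remote estimation with a central scheduler. In our setting these results give the last row of Table \ref{tab:regions}. Our results supply the decentralized counterpart, in the middle row.

\begin{table}[h]
\centering
\caption{Attainable exponents $\beta_1\ge\dots\ge\beta_n$ on the lossy collision channel.}
\label{tab:regions}
\begin{tabular}{|l|c|c|}\hline
Information available & Region & Best common exponent\\ \hline
No feedback & $\sum_k\beta_k<L$ & $L/n$\\ \hline
Own acknowledgements (this paper) & $\sum_k\beta_k/k<L$ & $L/H_n$\\ \hline
All acknowledgements \cite{ssj,liu} & $\beta_1<L$ & $L$\\ \hline
\end{tabular}
\end{table}

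\paragraph{\textbf{Comparison to contention resolution}}
Several of our tools come from this literature. Mixing transmission densities to handle an unknown number of contenders goes back to the Decay procedure \cite{bgi}. Averaging and duality arguments show that this costs a logarithmic factor \cite{ablp,ffm}, and a logarithmic loss also appears for acknowledgement-based protocols in adversarial queueing \cite{ckr}. The halving blocks of Appendix \ref{app:selector} adapt the selectors of Koml\'os and Greenberg \cite{kg}. Deliberate jamming is used as a signal in \cite{bkkp}, and the value of a global clock is studied in \cite{cai}. These works bound latency or throughput up to constant or slowly growing factors. Here the sources update forever over a noisy channel, and we obtain an exact region. Lemma \ref{lem:harm} is an elementary identity, for which we claim no priority.

Section \ref{sect:model} gives the model and Section \ref{sect:analysis} the main results. Section \ref{sect:ext} contains extensions, Section \ref{sect:num} numerical values, and Section \ref{sect:conc} open problems.

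\section{System Model}\label{sect:model}
Sources $i\in[n]=\{1,\dots,n\}$ send updates to an access point in slots $t=1,2,\dots$. As in \cite{yu}, they share a time reference and generate a fresh sample for each transmission.

The channel has i.i.d.\ states $Z_t$. If the set $X\subseteq[n]$ transmits in slot $t$, the set $D(X,Z_t)\subseteq X$ is decoded. We assume that removing transmitters does not harm those that remain:
\begin{equation}\label{eq:mono}
X'\subseteq X\quad\Longrightarrow\quad D(X,z)\cap X'\subseteq D(X',z).
\end{equation}
We also assume that
\[
\ell(X)=-\ln\Pr\big(D(X,Z_t)=\emptyset\big)
\]
is finite for every $X$. Our main case is the \emph{lossy collision channel}. There, a lone packet is erased with probability $\eps\in(0,1)$, and simultaneous packets are all lost. Thus $\ell(X)=L$ if $|X|=1$, and $\ell(X)=0$ otherwise.

A decoded source receives an error-free acknowledgement (ACK) at the end of the slot. No other feedback exists, so a source cannot tell a collision from an erasure. A \emph{protocol} is any rule under which the action of source $i$ in slot $t$ is a function of $i$, $t$, the ACKs that $i$ has received, and a random seed $W$. The seed is independent of the channel states and may contain both shared and private randomness.

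The age starts at $A_i[1]=1$. We set $A_i[t+1]=1$ if $i$ is decoded in slot $t$, and $A_i[t+1]=A_i[t]+1$ otherwise. So $A_i[t]>d$ exactly when $t>d$ and $i$ has no success in slots $t-d,\dots,t-1$. The average AoI, the long-run violation probability and the tail exponent are
\[
\Delta_i=\limsup_{N\to\infty}\frac1N\sum_{t\le N}\E A_i[t],\qquad
v_i(d)=\limsup_{N\to\infty}\frac1N\sum_{t\le N}\Pr(A_i[t]>d),\qquad
\theta_i=\liminf_{d\to\infty}\frac{-\ln v_i(d)}{d}.
\]

\section{Problem Definition and Analysis}\label{sect:analysis}

\begin{deftn}
A protocol \emph{attains} $\beta\in(0,\infty)^n$ if $\sup_t\E e^{\beta_iA_i[t]}<\infty$ for every $i$.
\end{deftn}
By Markov's inequality, attaining $\beta$ implies $\theta_i\ge\beta_i$. Our goal is to find all attainable vectors.

\subsection{Starving a Set of Sources}
A source that keeps failing learns nothing about who else is failing. The next lemma uses this to lower-bound the probability that an entire set of sources is starved.

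\begin{lemma}\label{lem:starve}
Fix a protocol and integers $t>d\ge1$. Let $\mathcal F$ be the $\sigma$-field generated by $W,Z_1,\dots,Z_{t-d-1}$. There are $\mathcal F$-measurable sets $S_1,\dots,S_d\subseteq[n]$ such that, for every $B\subseteq[n]$,
\[
\Pr\big(A_i[t]>d\text{ for all }i\in B\mid\mathcal F\big)\ge\exp\Big(-\sum_{u=1}^d\ell(S_u\cap B)\Big).
\]
\end{lemma}
\begin{proof}
Consider the window of slots $t-d,\dots,t-1$, and let $Z'_u$ be the channel state in its $u$-th slot. Put $i$ in $S_u$ if source $i$ would transmit in that slot after receiving no ACK earlier in the window. These sets are determined by $\mathcal F$ and do not depend on $B$.

The event that $D(S_u\cap B,Z'_u)=\emptyset$ for all $u$ has the conditional probability on the right side. We show by induction that no member of $B$ is decoded on this event. If none has been decoded before the $u$-th slot, the members of $B$ that transmit in it are exactly $S_u\cap B$. By \eqref{eq:mono}, none of them is decoded, whatever the sources outside $B$ do.
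\end{proof}

\subsection{Schedules and the Attainable Region}
A \emph{schedule} of length $F$ is a sequence of sets $S_1,\dots,S_F\subseteq[n]$. In a \emph{run} of the schedule, some set $B_1$ is initially active. An active source transmits in slot $u$ if and only if it belongs to $S_u$, and it becomes inactive when it receives an ACK. Inactive sources are silent.

The active sets $B_1\supseteq\dots\supseteq B_{F+1}$ form the \emph{profile} of the run. Given $B_1$, there are at most $(F+1)^{|B_1|}$ profiles. Nothing is decoded in a slot with $B_{u+1}=B_u$, so each given profile has probability at most
\begin{equation}\label{eq:profile}
\exp\Big(-\sum_{u:\,B_{u+1}=B_u}\ell(S_u\cap B_u)\Big).
\end{equation}

Call $\beta$ \emph{feasible} if some probability distribution $\mu$ on the subsets of $[n]$ satisfies
\begin{equation}\label{eq:feas}
\sum_S\mu(S)\,\ell(S\cap B)>\max_{i\in B}\beta_i\qquad\text{for every nonempty }B\subseteq[n].
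\end{equation}

\begin{lemma}\label{lem:sched}
Let $\beta$ be feasible. There is $\eta>0$ such that, for arbitrarily large $F$, some schedule of length $F$ has the following property. From any initial active set, each source $i$ is still active at the end with probability at most $e^{-(\beta_i+\eta)F}$.
\end{lemma}
\begin{proof}
The inequalities \eqref{eq:feas} are strict and finite in number. We may therefore assume that $\mu$ is rational and that each holds with a margin $2\eta>0$. Take a periodic schedule, of some period $P$, in which each set $S$ occurs with frequency $\mu(S)$. Let $F$ be a multiple of $P$.

Consider a profile with $i\in B_{F+1}$. The active set changes fewer than $n$ times. Hence in at least $F/P-n$ periods it is constant and contains $i$. Each such period contributes at least $P(\beta_i+2\eta)$ to the sum in \eqref{eq:profile}. Summing over profiles bounds the probability by
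\[
(F+1)^n e^{-(F-nP)(\beta_i+2\eta)},
\]
which is at most $e^{-(\beta_i+\eta)F}$ for large $F$.
\end{proof}

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[(i)] If $\beta$ is feasible, a deterministic protocol attains it.
\item[(ii)] If $\beta$ is not feasible, then every protocol satisfies
\begin{equation}\label{eq:conv}
\sum_i e^{\beta_id}\Pr(A_i[t]>d)\ge1\qquad\text{for all }t>d\ge1.
\end{equation}
In particular, $\sum_i\E e^{\beta_iA_i[t]}\to\infty$, and $\theta_i\le\beta_i$ for some $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Divide time into frames of length $F$. In each frame, run the schedule of Lemma \ref{lem:sched} with all sources initially active. The frames are independent, and any $d$ consecutive slots contain at least $d/F-2$ complete frames. Therefore
\begin{equation}\label{eq:frames}
\Pr(A_i[t]>d)\le e^{-(\beta_i+\eta)(d-2F)}\qquad\text{for all }t\text{ and }d.
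\end{equation}
This bounds $\E e^{\beta_iA_i[t]}$ uniformly in $t$.

(ii) Condition on $\mathcal F$, and let $\mu$ be the empirical distribution of the sets $S_1,\dots,S_d$ in Lemma \ref{lem:starve}. Since \eqref{eq:feas} fails for $\mu$, there are a set $B$ and a source $i\in B$ with $\sum_u\ell(S_u\cap B)\le\beta_id$. For this source, $e^{\beta_id}\Pr(A_i[t]>d\mid\mathcal F)\ge1$. Summing over all sources and taking expectations gives \eqref{eq:conv}.

Sum \eqref{eq:conv} over $d=1,\dots,t-1$ and use $\sum_{d<A}e^{\beta d}\le e^{\beta A}/(e^\beta-1)$. This shows that $\sum_i\E e^{\beta_iA_i[t]}$ grows at least linearly in $t$. Averaging \eqref{eq:conv} over $t$ gives $\sum_ie^{\beta_id}v_i(d)\ge1$ for every $d$, which is impossible if $\theta_i>\beta_i$ for all $i$.
\end{proof}

\subsection{The Lossy Collision Channel}
The system \eqref{eq:feas} has exponentially many variables and constraints. On the lossy collision channel, one family of weights gives both an optimal solution and a matching dual certificate. For $k\le n$, define
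\[
h_k(S)=\frac1{|S|\binom{k}{|S|}}\qquad\text{for }\emptyset\ne S\subseteq[k],
\]
and let $h_k(S)=0$ for all other $S$. The total weight of $h_k$ is $H_k$.

\begin{lemma}\label{lem:harm}
If $|B\cap[k]|=b$ and $1\le m\le b$, then
\[
\sum_{S:\,|S\cap B|=m}h_k(S)=\frac1m .
\]
Consequently, the sets that meet $B$ have total weight $H_b$.
\end{lemma}
\begin{proof}
List $[k]$ in uniformly random order, and let $U_j$ be the set of the first $j$ entries. The sum equals $\sum_j\frac1j\Pr(|U_j\cap B|=m)$. Given $|U_j\cap B|=m$, the $j$-th entry lies in $B$ with probability $m/j$. So the $j$-th term is $1/m$ times the probability that the $m$-th member of $B$ in the list has position $j$. These probabilities sum to one.
\end{proof}

\begin{theorem}\label{thm:main}
On the lossy collision channel, let $\beta_1\ge\dots\ge\beta_n>0$. Then $\beta$ is attainable if and only if
\begin{equation}\label{eq:main}
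\|\beta\|:=\sum_{k=1}^n\frac{\beta_k}{k}<\ln\frac1\eps .
\end{equation}
In particular, the supremum of $\min_i\theta_i$ over all protocols is $L/H_n$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:general}, it suffices to show that \eqref{eq:main} is equivalent to feasibility. Put $\beta_{n+1}=0$ and $\gamma_k=\beta_k-\beta_{k+1}\ge0$. Then $\|\beta\|=\sum_k\gamma_kH_k$, and
\begin{equation}\label{eq:layers}
\max_{i\in B}\beta_i=\sum_{k:\,B\cap[k]\ne\emptyset}\gamma_k .
\end{equation}

Suppose that $\|\beta\|<L$. The weights $\mu=\|\beta\|^{-1}\sum_k\gamma_kh_k$ form a probability distribution. By Lemma \ref{lem:harm} with $m=1$, and by \eqref{eq:layers},
\[
\sum_S\mu(S)\,\ell(S\cap B)=\frac{L}{\|\beta\|}\max_{i\in B}\beta_i .
\]
Thus \eqref{eq:feas} holds.

Conversely, suppose that \eqref{eq:feas} holds for some $\mu$. Multiply it by $h_n(B)$ and sum over $B$. Apply Lemma \ref{lem:harm} with the roles of $S$ and $B$ exchanged. It gives $\sum_Bh_n(B)\ell(S\cap B)\le L$ for every $S$, so the left side is at most $L$. The sets $B$ that meet $[k]$ have total weight $H_k$, so by \eqref{eq:layers} the right side is $\sum_k\gamma_kH_k=\|\beta\|$. Hence $\|\beta\|<L$.
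\end{proof}

For two equal sources, the optimal schedule cycles through $\{1\}$, $\{2\}$ and $\{1,2\}$. Assigning every third slot to both sources raises the exponent from $L/2$ to $2L/3$.

Time division cannot give such a gain, and neither can any protocol that ignores its ACKs. For such a protocol, $\Pr(A_i[t]>d\mid W)=\eps^{c_i}$, where $c_i$ counts the slots of the window in which $i$ transmits alone. Since $\sum_ic_i\le d$, the bound \eqref{eq:conv} holds whenever $\sum_i\beta_i\ge L$. Weighted time division attains every $\beta$ with $\sum_i\beta_i<L$. This proves the first row of Table \ref{tab:regions}.

Threshold-ALOHA is also far from the optimum. Under that policy, a source transmits with probability $\tau$ in each slot in which its age is at least $\Gamma$.

\begin{prop}\label{prop:ta}
For every choice of $\Gamma$ and $\tau$, threshold-ALOHA has $\theta_i=O(\ln n/n)$.
\end{prop}
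\begin{proof}
A source stays silent for $d$ slots with probability at least $(1-\tau)^d$. This gives the claim when $\tau\le2\ln n/n$.

For larger $\tau$, the first $\Gamma$ slots of a window contain no success with probability at least $\eps^\Gamma$. All sources are then above the threshold. From that point until the next success, each slot has a lone transmitter with probability $n\tau(1-\tau)^{n-1}=O(\ln n/n^2)$. Hence $\theta_i=O(\ln n/n^2)$.
\end{proof}

Now let source $i$ observe a plant $x_i[t+1]=a_ix_i[t]+w_i[t]$ with a known initial state. The noise is i.i.d., has mean zero and variance $\sigma_i^2>0$, and is independent of the seed and the channel. In particular, access decisions do not depend on the plant states. Each packet carries the current state.

\begin{corol}\label{cor:est}
Let $|a_1|\ge\dots\ge|a_n|>1$. Some protocol keeps all mean-square estimation errors bounded if and only if
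\[
\eps\prod_{k=1}^n|a_k|^{2/k}<1 .
\]
\end{corol}
\begin{proof}
At age $A$, the minimum mean-square error for plant $i$ is $\sigma_i^2(a_i^{2A}-1)/(a_i^2-1)$. Apply Theorem \ref{thm:main} with $\beta_i=2\ln|a_i|$.
\end{proof}

\subsection{Average AoI}\label{sect:mean}
The protocol of Theorem \ref{thm:general} delivers only one update per source in each long frame, so its average AoI is large. We now remove this defect on the lossy collision channel. The idea is to let a source in trouble silence the others by jamming.

Fix a base protocol $\pi$, an integer $r\ge1$, and two schedules $\sigma$ and $\sigma'$ of lengths $T_1$ and $F$. Put $T_0=T_1+rn$. Each frame has length $T=T_0+F$ and consists of three stages.
\begin{enumerate}
\item All sources run $\sigma$. Those still active at its end are \emph{late}.
\item There are $r$ rounds of $n$ slots. Late sources transmit in every slot. Any other source $i$ transmits only in the $i$-th slot of each round, and it is \emph{cleared} if it receives an ACK.
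\item For $F$ slots, the late sources run $\sigma'$. The cleared sources run $\pi$ from its initial state with a fresh seed. All others are silent.
\end{enumerate}
If any source is late, no source is cleared, and the run of $\sigma'$ is undisturbed. A source with no success in the frame is late and is still active at the end of that run. Hence \emph{the failure bounds of $\sigma'$ apply to the whole frame}, whatever $\pi$ is. Moreover, the frames are independent.

\begin{lemma}\label{lem:account}
Let $\tilde A_i[u]$ be the age under $\pi$ alone, and let $Q=\sum_{u=1}^F\E\tilde A_i[u]$. Let $G$ be an event determined by the first two stages of a frame. Suppose that on $G$, source $i$ is not late and has the same successes in the third stage as under $\pi$ alone. If $\Pr(G^c)\le p\le\min\{1/2,\,T_0/T\}$, then
\[
\Delta_i\le\frac QF+\frac{T_0\,(5\sqrt{2Q}+13T_0)}{T}+pT .
\]
\end{lemma}
\begin{proof}
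See Appendix \ref{app:account}.
\end{proof}

\begin{theorem}\label{thm:mean}
Let $\pi$ be any protocol with finite average ages $\Delta_i^\pi$. Let $\beta$ satisfy \eqref{eq:main}, and let $\delta>0$. Some protocol attains $\beta$ and has $\Delta_i\le\Delta_i^\pi+\delta$ for every $i$.
\end{theorem}
\begin{proof}
Take $\sigma'$ from Lemma \ref{lem:sched} with $F$ large. Let $r=\lceil3\ln F/L\rceil$, and let $\sigma$ consist of $r$ rounds of round robin. Then $T_0=O(\ln F)$. Source $i$ has no success in a frame with probability at most $e^{-(\beta_i+\eta)F}\le e^{-(\beta_i+\eta/2)T}$. As in \eqref{eq:frames}, $\beta$ is attained.

Let $G$ be the event that all sources are cleared. Then $\Pr(G^c)\le2n\eps^r\le2nF^{-3}=:p$. Also $Q\le F(\Delta_i^\pi+\delta/2)$ for large $F$. The last two terms in Lemma \ref{lem:account} are $O(\ln F/\sqrt F)$, so they total less than $\delta/2$ for large $F$.
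\end{proof}

\subsection{Large Network Asymptotics}
So far $n$ has been fixed while the deadline grows, and the period of the schedule may be exponential in $n$. The natural scale of the age, however, is $n$ itself. The next lemma shows that frames of that length suffice.

\begin{lemma}\label{lem:selector}
Fix $\eps\in(0,1)$, $\eta\in(0,1/3)$ and an integer $R\ge(329+24/L)/\eta$. For all large $n$ there is a schedule of length $F=Rn$ such that, from any initial active set,
\[
\Pr(B_{F+1}\ne\emptyset)\le\eps^{(1-3\eta)F/H_n}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:selector}.
\end{proof}

\begin{theorem}\label{thm:large}
Consider the lossy collision channel.
\begin{enumerate}
\item[(i)] For every $n$, every protocol and all $t>d\ge1$,
\[
\Pr\Big(\max_iA_i[t]>d\Big)\ge\eps^{d/H_n}.
\]
\item[(ii)] For every $\delta\in(0,1)$ there is $K=K(\eps,\delta)$ with the following property. For all large $n$, a single deterministic protocol satisfies
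\[
\Pr\Big(\max_iA_i[t]>d\Big)\le\eps^{(1-\delta)d/H_n}\qquad\text{for all }t\text{ and all }d\ge Kn,
\]
and has
\[
\Delta_i\le(1+\delta)\Big(\frac1{1-\eps}-\frac12\Big)n\qquad\text{for every }i.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take the sets $S_u$ of Lemma \ref{lem:starve}, and draw $B$ from $h_n/H_n$. By Lemma \ref{lem:harm}, the mean of $\sum_u\ell(S_u\cap B)$ is at most $Ld/H_n$. Some nonempty $B$ does not exceed this mean. Apply Lemma \ref{lem:starve} to it.

(ii) Use the three-stage frame with round robin as $\pi$. Let $\eta=\delta/5$ and $R_1=\lceil(329+24/L)/\eta\rceil$, and let $R$ be a large integer. Take $\sigma$ and $\sigma'$ from Lemma \ref{lem:selector}, with lengths $R_1n$ and $F=Rn$. Let $r=\lceil2\ln R/L\rceil$. Then $T_0=O(n\ln R)$, where implied constants depend only on $\eps$ and $\delta$.

For the average age, let $G$ be the event that source $i$ is cleared. On $G$ no source is late, so the round-robin slots of $i$ are free of interference. For large $n$,
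\[
\Pr(G^c)\le\eps^{(1-3\eta)R_1n/H_n}+\eps^r\le2R^{-2}=:p .
\]
Under round robin, the time $I$ between successes is $n$ times a geometric variable with mean $1/(1-\eps)$. The stationary average age is therefore
\[
\Delta^{\rm rr}=\frac{\E[I(I+1)]}{2\E I}=\Big(\frac1{1-\eps}-\frac12\Big)n+\frac12 .
\]
Starting from age $1$ can only lower the age, so $Q\le F\Delta^{\rm rr}$. Lemma \ref{lem:account} gives $\Delta_i\le\Delta^{\rm rr}+O(n\ln R/\sqrt R)$. Fix $R$ so large that the stated bound on $\Delta_i$ holds for large $n$, and also $F/T\ge1-\eta$.

For the tail, put $K=2(R+R_1+r)/\eta$. If $d\ge Kn$, any $d$ consecutive slots contain at least $d/T-2\ge(1-\eta)d/T$ complete frames. If some age exceeds $d$, each of these frames leaves some source without a success. This happens independently in each frame, with probability at most $\eps^{(1-3\eta)F/H_n}$. The claim follows from $(1-3\eta)(1-\eta)^2\ge1-\delta$.
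\end{proof}

\section{Extensions}\label{sect:ext}

\subsection{Multipacket Reception}
Suppose that $\ell(X)=\ell_{|X|}$, where the sequence $(\ell_m)$ does not depend on $n$. Assume that $\ell_1>0$ and $\Lambda=\sum_{m\ge1}\ell_m/m<\infty$.

\begin{corol}
The supremum of $\min_i\theta_i$ over all protocols is $(1+o(1))\Lambda/H_n$ as $n\to\infty$.
\end{corol}
\begin{proof}
Let all $\beta_i$ equal $b$. Multiply \eqref{eq:feas} by $h_n(B)$ and sum over $B$. By Lemma \ref{lem:harm}, feasibility implies $bH_n<\Lambda$.

For the other direction, fix $M\ge2$ and $\eta\in(0,1)$. With probability $1-\eta$, draw $S$ from $h_n/H_n$. Otherwise include each source in $S$ independently with probability $1/M$. If $|B|\ge M$, the left side of \eqref{eq:feas} is at least $(1-\eta)H_n^{-1}\sum_{m\le M}\ell_m/m$. If $|B|<M$, it is at least $\eta\ell_1/(eM)$, which exceeds $\Lambda/H_n$ for large $n$. Let $M\to\infty$ and $\eta\to0$, and apply Theorem \ref{thm:general}.
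\end{proof}
For example, suppose that the receiver resolves up to $m_0$ simultaneous packets, each erased independently with probability $\eps$, and loses all packets when more are sent. Then $\Lambda=m_0L$.

\subsection{Exogenous Arrivals}
Suppose that source $i$ holds a packet initially and receives a new one in each slot with probability $\lambda_i\in(0,1)$, independently of everything else. It always sends its newest packet, possibly more than once. Let $\hat A_i[t]$ be the age at the access point.

\begin{corol}
Some protocol has $\sup_t\E e^{\beta_i\hat A_i[t]}<\infty$ for all $i$ if and only if $\beta$ is feasible and $(1-\lambda_i)e^{\beta_i}<1$ for all $i$.
\end{corol}
\begin{proof}
Regard the arrivals as part of $W$. Since $\hat A_i[t]\ge A_i[t]$, feasibility is necessary. Also $\Pr(\hat A_i[t]>d)\ge(1-\lambda_i)^d$ for $t>d$. The summation used for Theorem \ref{thm:general}(ii) then shows that the second condition is necessary.

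For sufficiency, use the protocol of Theorem \ref{thm:general}(i), which ignores the arrivals. Then $\hat A_i[t]$ is $A_i[t]$ plus the age that the last delivered packet had when it was sent. Given the channel states, the latter is at least $k$ with probability at most $(1-\lambda_i)^k$. Its exponential moment of order $\beta_i$ is thus uniformly bounded.
\end{proof}

\subsection{Anonymous Sources}
The sources in \cite{yu} all follow the same rule and use no indices. This restriction does not change the optimal exponent.

\begin{corol}
On the lossy collision channel, the supremum of $\min_i\theta_i$ is still $L/H_n$ for identical sources that know $n$ and have private coins but no indices.
\end{corol}
\begin{proof}
Add $n$ naming slots to each frame of the protocol in Theorem \ref{thm:general}(i). A source holding index $j$ transmits in naming slot $j$. A source without an index transmits in one uniformly chosen naming slot, adopts that index if it is acknowledged, and is otherwise silent.

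An ACK certifies that no other source holds or claims the index, so indices remain distinct. While some source lacks an index, a new index is adopted in each frame with probability at least $(1-\eps)n^{-n}$. Naming therefore ends almost surely and does not affect $v_i(d)$. The added slots multiply the exponent in \eqref{eq:frames} by $F/(F+n)$, which tends to one as $F$ grows.
\end{proof}

\section{Numerical Results and Discussion}\label{sect:num}
Table \ref{tab:num} evaluates the formulas above. No simulation is involved.

\begin{table}[h]
\centering
\caption{Best common tail exponent, as a fraction of the centralized value $L$.}
\label{tab:num}
\begin{tabular}{|l|c|c|c|c|}\hline
$n$ & 2 & 10 & 100 & 1000\\ \hline
Round robin, $1/n$ & 0.500 & 0.100 & 0.010 & 0.001\\ \hline
Optimal acknowledgement-only, $1/H_n$ & 0.667 & 0.341 & 0.193 & 0.134\\ \hline
\end{tabular}
\end{table}

For identical plants with $|a_i|=1.25$ and $\eps=0.1$, we have $L/(2\ln|a_i|)\approx5.159$. Time division can stabilize the estimates of $5$ such plants. Since $H_{97}<5.159<H_{98}$, acknowledgement feedback raises this number to $97$. Corollary \ref{cor:est} concerns boundedness only: the error itself grows exponentially in $n$ under any scheduler.

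At a deadline $d=cn$ with fixed $c$, the violation probability does not vanish as $n$ grows under either baseline. It is about $\eps^c$ for round robin. For threshold-ALOHA with the value $\tau=4.69/n$ of \cite{yu}, it is at least $(1-\tau)^d\to e^{-4.69c}$. For $c\ge K$, Theorem \ref{thm:large} gives $e^{-\Theta(n/\ln n)}$. Our value of $K$ is large, and we have not optimized it.

The average AoI in Theorem \ref{thm:large} is within a factor $(1+\delta)(1+\eps)$ of $n/(2(1-\eps))$, the standard lower bound for a channel that delivers at most $1-\eps$ packets per slot. For $\eps<0.47$ and small $\delta$, it is below the $1.4169n$ that threshold-ALOHA achieves without erasures.

\section{Conclusion and Future Directions}\label{sect:conc}
We have found the exact set of age-tail exponents available to sources that hear only their own acknowledgements. On the lossy collision channel, not listening divides the common exponent by $H_n$. This limit can be approached at no cost in average AoI and, in large networks, at deadlines proportional to $n$.

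Our results do not determine the minimum average AoI with erasures. Theorem \ref{thm:mean} shows only that this minimum, whatever its value, is compatible with the optimal tail. It also remains open to find the smallest $c$ for which the violation probability at deadline $cn$ can vanish, and to treat erasures with memory or sources without a common clock.

\appendices
\section{Proof of Lemma \ref{lem:account}}\label{app:account}
Put $s=\sqrt{2Q}$. Let $N$ be the number of $u\le F$ with $\tilde A_i[u]=u$, that is, with no success before slot $u$. The first $N$ ages are $1,\dots,N$, and the last $\tilde A_i[F]$ ages are $1,\dots,\tilde A_i[F]$. Hence $\sum_{u\le F}\tilde A_i[u]$ is at least $N^2/2$ and at least $\tilde A_i[F]^2/2$. By Jensen's inequality, $\E N\le s$ and $\E\tilde A_i[F+1]\le s+1$.

Let $Y$ be the age in the first slot of a frame, and let $a=\E Y$. The variable $Y$, the event $G$ and the run of $\pi$ in the third stage are independent. We use three bounds.
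\begin{itemize}
\item During the first two stages, the age is at most $Y+T_0$.
\item On $G^c$, the age is at most $Y+T$ up to the first slot of the next frame.
\item On $G$, the third stage begins with age at most $T_0$. In its $u$-th slot, for $u\le F+1$, the age is therefore at most $\tilde A_i[u]+T_0\mathbf 1\{\tilde A_i[u]=u\}$.
\end{itemize}
The expected age at the start of the next frame is thus at most
\[
p(a+T)+s+1+T_0\le a/2+s+3T_0 .
\]
The first frame has $a=1$, so by induction $a\le2s+6T_0$ in every frame. Using $pF\le T_0$, the expected sum of the ages over a frame is at most
\[
T_0(a+T_0)+Q+T_0s+pF(a+T)\le Q+T_0(5s+13T_0)+pT^2 .
\]
Dividing by $T\ge F$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:selector}}\label{app:selector}
Let $J=\lceil3\log_2\ln n\rceil$ and $k_j=n/2^j$. Then
\[
\frac{n}{2\ln^3n}\le k_J\le\frac{n}{\ln^3n}.
\]
The schedule has $J$ halving blocks followed by one final block. We use two standard bounds. For real $k\in[1,n]$, at most $(en/k)^k$ subsets of $[n]$ have size at most $k$. A binomial variable with mean $m$ is below $(1-x)m$ with probability at most $e^{-x^2m/2}$.

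\emph{Halving blocks.} For $0\le j<J$, write $k=k_j$ and give block $j$ the length
\[
f_j=\big\lceil82(j+1)k+12k/L+12F/H_n\big\rceil .
\]
Choose its sets at random, including each source in each set independently with probability $1/k$.

Consider sets $C\subseteq B$ with $|B|\le k$ and $|C|>k/2$. Call a slot \emph{good} for $(B,C)$ if its set meets $B$ in exactly one source, and that source lies in $C$. Each slot is good with probability
\[
\frac{|C|}{k}\Big(1-\frac1k\Big)^{|B|-1}\ge\frac1{2e}>\frac16 .
\]
So there are fewer than $f_j/12$ good slots with probability at most $e^{-f_j/48}$. The number of pairs $(B,C)$ is at most
\[
(2en/k)^k\le e^{1.7(j+1)k}<e^{f_j/48}.
\]
We can therefore fix the block so that every pair has at least $f_j/12$ good slots.

Suppose that the block begins with an active set $B$ of size at most $k$ and ends with an active set $C$ of size greater than $k/2$. In each slot that is good for $(B,C)$, a member of $C$ transmits alone and is not decoded. All these slots must be erased. Summing over $C\subseteq B$, the block fails to reduce the active set to size at most $k_{j+1}$ with probability at most
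\[
2^k\eps^{f_j/12}\le2^ke^{-k}\eps^{F/H_n}\le\eps^{F/H_n}.
\]
Since $\sum_j(j+1)2^{-j}=4$ and $J/H_n\to0$, for large $n$ the total length of these blocks satisfies
\[
\sum_{j<J}f_j\le328n+\frac{24n}{L}+J\Big(\frac{12F}{H_n}+1\Big)\le\Big(329+\frac{24}{L}\Big)n\le\eta F .
\]

\emph{Final block.} The remaining length $f$ lies between $(1-\eta)F$ and $F$. Put $k=k_J$, and draw $S_1,\dots,S_f$ independently from $h_n/H_n$. Call a profile of this block \emph{bad} if $|B_1|\le k$ and $B_{f+1}\ne\emptyset$. The number of bad profiles is at most
\[
(en/k)^k(f+1)^k=e^{O(n/\ln^2n)} .
\]

Fix a bad profile. Every $B_u$ is nonempty, so Lemma \ref{lem:harm} gives $\Pr(|S_u\cap B_u|=1)=1/H_n$. The number of slots with $|S_u\cap B_u|=1$ is therefore binomial with mean $f/H_n$. It is below $(1-\eta)f/H_n$ with probability at most $e^{-\eta^2f/(2H_n)}=e^{-\Omega(n/\ln n)}$. By the union bound, for large $n$ we can fix the block so that every bad profile has at least
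\[
(1-\eta)f/H_n\ge(1-2\eta)F/H_n
\]
such slots. The active set changes in at most $k$ of them. By \eqref{eq:profile}, each bad profile occurs with probability at most $\eps^{(1-2\eta)F/H_n-k}$.

\emph{Conclusion.} If a source is active at the end of the schedule, then either some halving block failed or the final block followed a bad profile. The total probability is at most
\[
J\eps^{F/H_n}+e^{O(n/\ln^2n)}\,\eps^{(1-2\eta)F/H_n}.
\]
Since $F/H_n$ has order $n/\ln n$, this is at most $\eps^{(1-3\eta)F/H_n}$ for large $n$. \hfill$\blacksquare$

\end{document}
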